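\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
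\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\QM}{QM}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\divv}{div}

\begin{document}

\title{Eigenvaluations of finite germs and weighted blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local degree of a finite noninvertible germ $F\colon(\CC^n,0)\to(\CC^n,0)$ is at least the $n$-th power of its asymptotic attraction rate. We prove, in every dimension, that equality holds if and only if an iterate of $F$ is semi-quasihomogeneous in suitable coordinates.

In particular, this iterate has a divisorial eigenvaluation, which answers a question of Luo and Meng \cite{LuoMeng}. The eigenvaluation can be chosen to be monomial, and the iterate lifts to a weighted blow-up.
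\end{abstract}

\maketitle

\section{Introduction}

Valuations became a basic tool in the local dynamics of noninvertible maps through the work of Favre and Jonsson \cite{FJ07}. A finite germ $F\colon(\CC^n,0)\to(\CC^n,0)$ acts on valuations by the rule $F_*v(f)=v(f\circ F)$. The speed at which orbits approach the origin is measured by the \emph{asymptotic attraction rate}
$$c_\infty(F)=\lim_{k\to\infty}\ord(F^k)^{1/k}.$$
For a superattracting germ in dimension two, they found an \emph{eigenvaluation}, that is, a solution of $F_*v=c_\infty(F)\,v$, and deduced that $c_\infty(F)$ is a quadratic integer. Gignac and Ruggiero \cite{GR} later showed that the orders $\ord(F^k)$ eventually satisfy a linear recursion. Both arguments use the fact that the valuations centered at a smooth point of a surface form a tree.

The local degree $d(F)$ satisfies $d(F)\geq c_\infty(F)^n$. Equality holds for the germs
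\begin{equation}\label{sqh}
F=(P_1+Q_1,\ldots,P_n+Q_n),
\end{equation}
where the coordinates $x_i$ have positive integer weights $w_i$, the polynomials $P_i$ are weighted homogeneous of degrees $qw_i$ with no common zero except the origin, and $Q_i$ has weighted order greater than $qw_i$. Here $q$ is a positive integer, $d(F)=q^n$, and $c_\infty(F)=q$. We call such germs \emph{semi-quasihomogeneous of degree $q$}.

The analogous equality $\lambda_2=\lambda_1^2$ for the dynamical degrees of polynomial maps of the plane was analyzed in \cite{FJ11}. For polynomial maps in higher dimension, Dang and Favre \cite{DF} constructed eigenvaluations under the strict inequality $\lambda_1^2>\lambda_2$, which excludes this extremal situation.

Recently Luo and Meng \cite{LuoMeng} met the local equality at the totally invariant points of polarized endomorphisms. For surfaces they obtained a divisorial eigenvaluation and an equivariant extraction of its divisor \cite[Theorem 4.2, Corollary 4.5]{LuoMeng}. They pointed out that both steps are missing in higher dimension. Their Question 6.1 asks whether, for $n\geq3$ and an integer $q>1$, the equalities
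\begin{equation}\label{extremal}
d(F)=c_\infty(F)^n=q^n
\end{equation}
imply that $F^m_*v=q^mv$ for some $m$ and some divisorial valuation $v$ centered at the origin.

In this paper we prove that \emph{every germ satisfying \eqref{extremal} has the form \eqref{sqh} in suitable coordinates} (Theorem \ref{main}). Thus the question has a positive answer in all dimensions, with $m=1$ and with $v$ monomial. The equivariant extraction exists as well, and it is a weighted blow-up (Corollary \ref{extraction}). When $q$ is not an integer, the conclusion holds for $F^n$ (Theorem \ref{equivalence}).

The proof has three steps. In Sections \ref{weights} and \ref{existence} we average an orbit of valuations and minimize a volume. This gives a divisorial eigenvaluation $w$ of an iterate, whose center may have positive dimension. The use of the summation formula and of the convexity of the volume is adapted from the uniqueness theorem of Xu and Zhuang \cite{XZ}; see also Li \cite{Li} and Blum--Liu--Qi \cite{BLQ}. The center is found with the help of invariant measures for the Zariski topology, as in the work of Favre \cite{Favre} and Gignac \cite{Gignac}.

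In Section \ref{rees} we show that the extended Rees algebra of $w$ is finitely generated, and we lift $F$ to the scheme with $\mathbb G_m$-action
$$B=\Spec\bigoplus_{j\in\ZZ}\{f\mid w(f)\geq j\}\,t^j .$$
This is the relative Cox coordinate space of the extraction of $w$, in the sense of \cite{Wl}. We choose $w$ so that $B$ and its divisor $V(t^{-1})$ form a plt pair. For a closed center this means that $w$ is a Koll\'ar component \cite{Xu14}.

In Section \ref{euler} we use the trace of the endomorphism to lift the Euler vector field of $V(t^{-1})$. This forces $w$ to be monomial. The step is modeled on the trace argument of Kawakami and Totaro for Bott vanishing \cite{KT}, and on compatible ideals in positive characteristic \cite{Schwede}. The center of $w$ is then smooth, and Section \ref{normal} concludes by induction on the dimension.

\subsection{Preliminaries}

\subsubsection{Finite germs}
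Let $\Bbbk$ be an algebraically closed field of characteristic zero. Put $R=\Bbbk[[x_1,\ldots,x_n]]$, with maximal ideal $\fm$ and fraction field $K$, and let $X=\Spec R$. A \emph{finite germ} is a finite $\Bbbk$-morphism $F\colon X\to X$. It is flat and surjective, and it preserves the codimension of points. We write $d(F)$ for its degree and $\ord(F)$ for the order of the ideal $F^*(\fm)R$. Let $J$ be the Jacobian determinant of $F$. That of $F^k$ is $J_k=\prod_{i<k}F^{i*}J$.

\begin{definition}
A finite germ is \emph{balanced of rate $q$} if $c_\infty(F)=q>1$ and $d(F)=q^n$.
\end{definition}

Until the end of Section \ref{euler}, the germ $F$ is balanced of rate $q$. Then $F^k$ is balanced of rate $q^k$. In particular, the rate of $F^n$ is an integer.

\subsubsection{Valuations}
We follow \cite{JM}. By a \emph{valuation} we always mean a nontrivial quasi-monomial valuation of $K$ with a center on $X$. Those with center $\xi$ form the set $\Val_\xi$. The log discrepancy of $u$ is $A(u)$. An inequality $u\geq u'$ means that $u(f)\geq u'(f)$ for all nonzero $f\in R$. We use the following standard facts.

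\begin{enumerate}
\item[(V1)] Being quasi-monomial is the same as being Abhyankar \cite[Section 3]{JM}. Hence this class is preserved by restriction and extension along $F^*\colon K\to K$. In particular, $F_*$ is surjective on valuations.
\item[(V2)] Let $Y\to X$ be projective and birational with $Y$ regular, and let $G=\sum G_i$ be an SNC divisor on $Y$. Then $A(u)\geq\sum_iA(\ord_{G_i})\,u(G_i)$. Equality holds exactly on the cone complex $\QM(Y,G)$ of the valuations which are monomial on $(Y,G)$ \cite[Section 5]{JM}.
\item[(V3)] If $u\in\Val_\xi$, then $u\leq A(u)\ord_\xi$ \cite[Section 5]{JM}.
\item[(V4)] The Jacobian formula holds: $A(F_*u)=A(u)+u(J)$.
\end{enumerate}

An \emph{eigenvaluation} will be a valuation $u$ with $F_*u=qu$. Its center need not be closed.

\subsubsection{Three theorems from birational geometry}
Let $S$ be a local ring of $X$. For a graded sequence $\fa_\bullet$ of nonzero ideals in $S$, put $u(\fa_\bullet)=\inf_ju(\fa_j)/j$. By \cite{JM},
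$$\lct(\fa_\bullet):=\lim_{j\to\infty}j\cdot\lct(\fa_j)=\inf_u\frac{A(u)}{u(\fa_\bullet)},$$
where $u$ runs over the valuations with a center on $\Spec S$.

\begin{theorem}[Xu]\label{xu}
If $\lct(\fa_\bullet)<\infty$, then this infimum is attained by a quasi-monomial valuation.
\end{theorem}

This is \cite[Theorem 1.1]{Xu20} for varieties. The case of regular excellent $\QQ$-schemes follows by \cite[Theorem 7.6]{JM}.

\begin{theorem}[Takagi \cite{Takagi}, Jow--Miller \cite{JowMiller}]\label{sum}
For ideals $\fb_1,\ldots,\fb_m\subset S$ of finite colength and $c>0$, the multiplier ideals satisfy
$$\mathcal J\big((\fb_1+\cdots+\fb_m)^c\big)=\sum_{c_1+\cdots+c_m=c,\ c_i\geq0}\mathcal J(\fb_1^{c_1}\cdots\fb_m^{c_m}).$$
\end{theorem}

The cited statement is for smooth varieties. It applies here because ideals of finite colength come from a polynomial ring over the residue field, and multiplier ideals commute with regular base change \cite[Section 1]{JM}.

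\begin{theorem}[Lyu--Murayama \cite{LyuMurayama}]\label{adjoint}
Let $Y\to X$ be projective and birational with $Y$ regular. Let $\Delta\geq0$ be a $\QQ$-divisor with $(Y,\Delta)$ klt, and let $L$ be an ample $\QQ$-divisor. Then the section ring of $K_Y+\Delta+L$ is a finitely generated $R$-algebra.
\end{theorem}

For varieties this is due to Birkar, Cascini, Hacon and McKernan \cite{BCHM}.

\subsection{Invariant points and invariant cones}

\subsubsection{The transversal degree}
Let $\xi\in X$ be a point of codimension $r$ with $F(\xi)=\xi$, and let $(S,\fn)$ be its local ring. Put $\delta_\xi=\ell(S/F^*(\fn)S)$. Let $d_\xi$ be the degree of the restriction of $F$ to the closure of $\xi$.

\begin{lemma}\label{degree}
We have $\delta_\xi\leq q^r$. If equality holds, then $F^{-1}(\xi)=\{\xi\}$ and $d_\xi=q^{n-r}$.
\end{lemma}

\begin{proof}
Let $O$ be the coordinate ring of the closure of $\xi$. Hilbert--Samuel multiplicities give
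$$d_\xi^k\,e(\fm O)=e(F^{k*}(\fm)O)\geq\ord(F^k)^{n-r}e(\fm O).$$
Thus $d_\xi\geq q^{n-r}$. By flatness, the fiber of $F$ over $\xi$ has degree $q^n$. The point $\xi$ contributes $\delta_\xi d_\xi$ to this degree.
\end{proof}

\subsubsection{Cones of eigenvaluations}
For $f\in R\smallsetminus\{0\}$, the function $u\mapsto u(f)$ on $\QM(Y,G)$ is continuous and piecewise linear with integer coefficients. The function $A$ is linear with integer coefficients on each cone.

\begin{lemma}\label{cones}
Let $(Y,G)$ be as in \textup{(V2)}.
\begin{enumerate}
\item There are nonzero $g_1,\ldots,g_m\in R$ such that $u\mapsto(u(g_i))_i$ is injective on $\QM(Y,G)$.
\item If $q\in\ZZ$, the eigenvaluations in $\QM(Y,G)$, together with the apex, form a finite union of rational polyhedral cones.
\item If $q\in\ZZ$ and $\Val_\xi$ contains an eigenvaluation, then it contains a divisorial one.
\end{enumerate}
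\end{lemma}

\begin{proof}
(1) For a nonzero ideal sheaf $\cI$ on $Y$ there are nonzero ideals $\fa,\fb\subset R$ with $\fb\cdot\cI=\fa\cO_Y$. Then $u(\cI)=u(\fa)-u(\fb)$ for every valuation $u$. Apply this to the ideals of the strata of $G$, and let the $g_i$ be generators of the resulting ideals of $R$. The values $u(g_i)$ determine the cone containing $u$ and the numbers $u(G_j)$.

(2) An eigenvaluation satisfies the finitely many equations
$$u(F^*g_i)=q\,u(g_i),\qquad u(J)=(q-1)A(u).$$
Conversely, suppose that $u\in\QM(Y,G)$ satisfies them. Then $F_*u$ and $qu$ agree on the ideals of all strata, and by (V4) they have the same log discrepancy. By (V2), $F_*u\in\QM(Y,G)$, and so $F_*u=qu$.

(3) Choose $(Y,G)$ such that $\QM(Y,G)$ contains the given eigenvaluation. By (2), the same open cone contains a rational eigenvaluation.
\end{proof}

\section{Weights and volumes}\label{weights}

In this section $\xi\in X$ is a point of codimension $r\geq1$ with local ring $(S,\fn)$, and $\ord=\ord_\xi$. Write $\widehat S=\kappa[[y_1,\ldots,y_r]]$. Every $u\in\Val_\xi$ satisfies $u(\fn)\ord\leq u\leq A(u)\ord$, so it extends to $\widehat S$ by continuity.

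For $b>0$, let $\Pi_b\subset\widehat S$ be the space of polynomials of degree at most $b$. Then $\dim_\kappa\Pi_b\geq b^r/r!$, and $u\leq A(u)b$ on $\Pi_b\smallsetminus\{0\}$.

\subsection{Averages of valuations}

\subsubsection{Admissible weights}

\begin{definition}
A \emph{weight} at $\xi$ is a function $\chi\colon S\smallsetminus\{0\}\to\RR$ such that $\chi(fg)=\chi(f)+\chi(g)$ and $c\cdot\ord\leq\chi\leq C\cdot\ord$ for some $c,C>0$. We denote by $\fa_\lambda(\chi)$ the ideal generated by the elements $f$ with $\chi(f)\geq\lambda$.

The weight is \emph{admissible} if, for all nonzero $f_1,\ldots,f_m\in S$ and all $c_i\geq0$,
\begin{equation}\label{adm}
\sum c_iu(f_i)\leq A(u)\ \text{ for all }u\in\Val_\xi\quad\Longrightarrow\quad\sum c_i\chi(f_i)\leq1.
\end{equation}
\end{definition}

Condition \eqref{adm} holds for every valuation in $\Val_\xi$ with $A\leq1$. It is preserved by convex combinations and by pointwise limits.

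\begin{lemma}\label{dominate}
For every admissible weight $\chi$ there is $v\in\Val_\xi$ with $v\geq\chi$ and $A(v)\leq1$.
\end{lemma}

\begin{proof}
The ideals $\fa_j=\fa_j(\chi)$, $j\geq1$, form a graded sequence of $\fn$-primary ideals. Write $\fa_j=(f_1,\ldots,f_m)$ with $\chi(f_i)\geq j$, and let $0<c<\lct(\fa_j)$.

Apply Theorem \ref{sum} to $\fb_i=(f_i)+\fn^N$. The left side is $S$, so one of the summands is $S$. Thus there are $c_i^{(N)}\geq0$ with sum $c$ such that $\sum c_i^{(N)}u(\fb_i)\leq A(u)$ for all $u\in\Val_\xi$. For a fixed $u$ we have $u(\fb_i)=u(f_i)$ when $N$ is large. So a limit point $(c_i)$ of the $(c_i^{(N)})$ satisfies the hypothesis of \eqref{adm}, and $cj\leq\sum c_i\chi(f_i)\leq1$.

Hence $\lct(\fa_\bullet)\leq1$. By Theorem \ref{xu}, there is a valuation $v$ with $v(\fa_\bullet)=1$ and $A(v)\leq1$. Its center is $\xi$. Since $f^j\in\fa_{\lfloor j\chi(f)\rfloor}$ for all $j$, we get $v(f)\geq\chi(f)$.
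\end{proof}

\subsection{Volumes}

\subsubsection{The volume of a family of ideals}
For a decreasing family $(\fb_\lambda)_{\lambda>0}$ of $\fn$-primary ideals, put
$$\vol(\fb_\bullet)=\limsup_{z\to0^+}\ z^{r+1}\int_0^\infty e^{-z\lambda}\,\ell(S/\fb_\lambda)\,d\lambda .$$
Colengths asymptotic to $c\lambda^r/r!$ give the volume $c$. For a weight we set $\vol(\chi)=\vol(\fa_\bullet(\chi))$. This number is positive and finite, it does not increase when $\chi$ increases, and $\vol(c\chi)=c^{-r}\vol(\chi)$.

The next three lemmas are elementary versions of results from \cite{Li}, \cite{XZ} and \cite{BLQ}.

\begin{lemma}\label{gap}
Let $\chi$ be a weight, and let $\fb_\lambda\subset\fa_\lambda(\chi)$ be a family of finite volume. Let $u\in\Val_\xi$ satisfy $u(\fb_\lambda)\geq\lambda$ for all $\lambda$. If $u\not\geq\chi$, then $\vol(\fb_\bullet)>\vol(\chi)$.

In particular, if $u'\geq u$ are distinct elements of $\Val_\xi$, then $\vol(u')<\vol(u)$.
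\end{lemma}

\begin{proof}
Choose $f$ with $u(f)<\chi(f)$, and $\varepsilon>0$ with $u(f)/\chi(f)+\varepsilon A(u)<1$. Put $j=\lceil\lambda/\chi(f)\rceil$. The space $f^j\Pi_{\varepsilon\lambda}$ lies in $\fa_\lambda(\chi)\widehat S$. For large $\lambda$ we have $u<\lambda$ on its nonzero elements, so it meets $\fb_\lambda\widehat S$ trivially. Thus $\ell(\fa_\lambda(\chi)/\fb_\lambda)\geq(\varepsilon\lambda)^r/r!$, and $\vol(\fb_\bullet)\geq\vol(\chi)+\varepsilon^r$.

For the last assertion take $\chi=u'$ and $\fb_\lambda=\fa_\lambda(u)$.
\end{proof}

\begin{lemma}\label{proper}
If $u\in\Val_\xi$ and $A(u)\leq1$, then $\vol(u)\geq2^{-r}/u(\fn)$.
\end{lemma}

\begin{proof}
Choose $y\in\fn\smallsetminus\fn^2$ with $u(y)=u(\fn)=:\mu$. Filtering by the powers of $y$ gives
$$\ell(S/\fa_\lambda(u))=\sum_{i\geq0}\ell\big(S/(\fa_{\lambda-i\mu}(u)+yS)\big).$$
For $i\leq\lambda/(2\mu)$, fact (V3) gives $\fa_{\lambda-i\mu}(u)\subset\fn^{\lceil\lambda/2\rceil}$. Each of these terms is at least $(\lambda/2)^{r-1}/(r-1)!$, and there are at least $\lambda/(2\mu)$ of them.
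\end{proof}

\subsubsection{Uniform convexity}

\begin{lemma}\label{convex}
For every $\varepsilon>0$ there is $\eta>0$ with the following property. Let $u,u',u''\in\Val_\xi$ satisfy $A(u),A(u')\leq1$ and $u''\geq(u+u')/2$. If $u(f)-u'(f)\geq\varepsilon\ord(f)$ for some nonzero $f\in\fn$, then
$$\vol(u'')\leq\tfrac12\big(\vol(u)+\vol(u')\big)-\eta .$$
\end{lemma}

\begin{proof}
Choose a topological $\kappa$-basis $(e_i)$ of $\widehat S$ adapted to the two filtrations defined by $u$ and $u'$. Put $\alpha_i=u(e_i)$ and $\beta_i=u'(e_i)$. Then $\ell(S/\fa_\lambda(u))=\#\{i\mid\alpha_i<\lambda\}$, so $\vol(u)=\limsup z^r\sum e^{-z\alpha_i}$, and likewise for $u'$. Since $u''(e_i)\geq(\alpha_i+\beta_i)/2$, we have $\vol(u'')\leq\limsup z^r\sum e^{-z(\alpha_i+\beta_i)/2}$. Therefore
\begin{equation}\label{amgm}
\vol(u'')\leq\frac{\vol(u)+\vol(u')}2-\liminf_{z\to0^+}\frac{z^r}2\sum_i\big(e^{-z\beta_i/2}-e^{-z\alpha_i/2}\big)^2 .
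\end{equation}

Put $j=\lceil1/(z\ord f)\rceil$ and $\sigma=j\ord(f)$, so that $z\sigma\to1$. The nonzero elements of $f^j\Pi_{\varepsilon\sigma/2}$ satisfy $u\geq ju(f)$ and $u'\leq ju(f)-\varepsilon\sigma/2$. Hence at least $(\varepsilon\sigma/2)^r/r!$ indices $i$ satisfy
$$\alpha_i\geq ju(f),\qquad\beta_i\leq ju(f)-\varepsilon\sigma/2 .$$
For these indices $\beta_i\leq\sigma$ and $\alpha_i-\beta_i\geq\varepsilon\sigma/2$. So the lower limit in \eqref{amgm} is at least
\[\eta=\frac{(\varepsilon/2)^r}{2\,r!}\,e^{-1}\big(1-e^{-\varepsilon/4}\big)^2.\qedhere\]
\end{proof}

\subsection{Invariant weights}
In the rest of this section we assume that $F(\xi)=\xi$.

\subsubsection{Pull-backs}
By flatness, $\ell(S/F^*(\fa)S)=\delta_\xi\,\ell(S/\fa)$. So for a weight $\chi$ and $\rho>0$,
\begin{equation}\label{pull}
\vol(\fb_\bullet)=\delta_\xi\rho^{-r}\vol(\chi),\qquad\text{where}\quad\fb_\lambda=F^*(\fa_{\lambda/\rho}(\chi))S .
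\end{equation}
If $u\in\Val_\xi$, $\chi=q^{-1}F_*u$ and $\rho=q$, then $\fb_\lambda\subset\fa_\lambda(u)$. Lemma \ref{degree} now gives
\begin{equation}\label{monotone}
\vol(u)\leq\vol(q^{-1}F_*u).
\end{equation}

\begin{lemma}\label{saturate}
Let $\chi$ be a weight at $\xi$ with $\chi\circ F^*=\rho\chi$, where $\rho\geq q$. Then $\rho=q$, $\delta_\xi=q^r$, and $F^{-1}(\xi)=\{\xi\}$. If a valuation $u$ satisfies $F_*u\in\Val_\xi$ and $F_*u\geq q\chi$, then $u\in\Val_\xi$ and $u\geq\chi$.
\end{lemma}

\begin{proof}
The family in \eqref{pull} satisfies $\fb_\lambda\subset\fa_\lambda(\chi)$. Hence $\delta_\xi\geq\rho^r\geq q^r$, and Lemma \ref{degree} gives the first assertions. In particular $\vol(\fb_\bullet)=\vol(\chi)$. A valuation $u$ as in the statement has center $\xi$ and satisfies $u(\fb_\lambda)\geq\lambda$. By Lemma \ref{gap}, $u\geq\chi$.
\end{proof}

\begin{corollary}\label{total}
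Let $w\in\Val_\xi$ be an eigenvaluation. Then $d_\xi=q^{n-r}$, and $w$ is the only extension to $K$ of its restriction to $F^*K$.
\end{corollary}

\begin{proof}
The first assertion follows from Lemmas \ref{saturate} and \ref{degree}. Any extension $u$ satisfies $F_*u=qw$, so $u\geq w$ on $R$. Every element of $K$ has the form $f/F^*g$ with $f,g\in R$, and $u(F^*g)=w(F^*g)$. Thus $u\geq w$ on $K^*$, which forces $u=w$.
\end{proof}

\subsubsection{A fixed point theorem}
For a function $\chi\colon R\smallsetminus\{0\}\to\RR_{\geq0}$, put
$$\Sigma_\xi(\chi)=\{u\in\Val_\xi\mid u\geq\chi,\ A(u)\leq1\}.$$

\begin{proposition}\label{fixed}
Suppose that $\Sigma=\Sigma_\xi(\chi)$ is nonempty, and that each of its elements has the form $q^{-1}F_*u'$ with $u'\in\Sigma$. Then $\Sigma$ contains an eigenvaluation which is a maximal element of $\Sigma$.
\end{proposition}

\begin{proof}
Let $(u_i)$ be a sequence in $\Sigma$ whose volumes tend to $V=\inf_\Sigma\vol$. By Lemma \ref{dominate}, for any $u,u'\in\Sigma$ there is $u''\in\Sigma$ with $u''\geq(u+u')/2$. So Lemma \ref{convex} shows that the functions $u_i/\ord$ form a uniformly Cauchy sequence on $\fn\smallsetminus\{0\}$. It also shows that at most one element of $\Sigma$ has volume $V$.

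Let $\psi=\lim u_i$. By Lemma \ref{proper}, there is $\mu>0$ with $u_i\geq\mu\cdot\ord$ for all $i$. Hence $\psi$ is an admissible weight, and $\psi\geq(1-\varepsilon_i)u_i$ with $\varepsilon_i\to0$. Lemma \ref{dominate} gives $v\in\Val_\xi$ with $v\geq\psi\geq\chi$ and $A(v)\leq1$. Then $v\in\Sigma$, and $\vol(v)\leq(1-\varepsilon_i)^{-r}\vol(u_i)$ for large $i$. So $\vol(v)=V$.

Write $v=q^{-1}F_*u'$ with $u'\in\Sigma$. By \eqref{monotone}, $\vol(u')\leq V$, and therefore $u'=v$. Finally, $v$ is maximal by Lemma \ref{gap}.
\end{proof}

\begin{corollary}\label{criterion}
Let $\chi$ be an admissible weight at $\xi$ with $\chi\circ F^*=q\chi$ and $\chi(J)=q-1$. Then $\Val_\xi$ contains an eigenvaluation.
\end{corollary}

\begin{proof}
The set $\Sigma_\xi(\chi)$ is nonempty by Lemma \ref{dominate}. Given $u$ in this set, choose $u'$ with $F_*u'=qu$. By Lemma \ref{saturate}, $u'\in\Val_\xi$ and $u'\geq\chi$. Then $A(u')=qA(u)-u'(J)\leq q-(q-1)=1$. So Proposition \ref{fixed} applies.
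\end{proof}

\section{Existence of eigenvaluations}\label{existence}

\subsection{The growth of the Jacobian}

\subsubsection{The Jacobian cocycle}
For $\zeta\in X$ put
$$\gamma_k(\zeta)=1+\lct_\zeta(J_k)^{-1}=\sup_u\frac{A(F^k_*u)}{A(u)},$$
where $u$ runs over the valuations with a center on $\Spec\cO_{X,\zeta}$. At the generic point we put $\gamma_k=1$. A log resolution of $J_k$ shows that $\gamma_k\geq1$ is a constructible function with finitely many values. Moreover,
$$\gamma_k(\zeta)\leq\gamma_{k+l}(\zeta)\leq\gamma_k(\zeta)\,\gamma_l(F^k\zeta).$$
Put $\rho(\zeta)=\limsup_k\gamma_k(\zeta)^{1/k}$. Then $\rho(\zeta)\leq\rho(F\zeta)$. Passing to $F^p$ replaces $\rho$ by $\rho^p$.

\subsubsection{Uniform growth on a punctured spectrum}
The method of the next lemma is that of \cite{Favre} and \cite{Gignac}.

\begin{lemma}\label{uniform}
Let $\xi$ be a nongeneric point with $F(\xi)=\xi$, and let $U=\Spec\cO_{X,\xi}\smallsetminus\{\xi\}$. Suppose that $\rho(\zeta)<q$ for every periodic point $\zeta\in U$. Then $\max_U\gamma_l<q^l$ for some $l$.
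\end{lemma}

\begin{proof}
Note that $F(U)\subset U$. Suppose that for each $l$ there is $\zeta_l\in U$ with $\gamma_l(\zeta_l)\geq q^l$. Let $\nu_l$ be the average of the Dirac masses at the points $F^i\zeta_l$, $0\leq i<l$. Their limit $\nu$ along a nonprincipal ultrafilter is an $F$-invariant, finitely additive probability measure on the constructible subsets of $U$. For fixed $j$, submultiplicativity gives
$$\log\gamma_l(\zeta_l)\leq\frac1j\sum_{i<l}\log\gamma_j(F^i\zeta_l)+O(1).$$
Therefore
\begin{equation}\label{integral}
\int\frac1j\log\gamma_j\,d\nu\geq\log q\qquad\text{for all }j.
\end{equation}

Let $\nu(\zeta)$ be the infimum of $\nu(C)$ over the constructible sets $C\ni\zeta$. We claim that $\nu(C)=\sum_{\zeta\in C}\nu(\zeta)$ for every constructible $C$. By additivity and Noetherian induction, we may assume that $C$ is closed and irreducible, with generic point $\zeta_0$, and that the claim holds for its proper closed subsets $C'$. Then
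$$\nu(\zeta_0)=\nu(C)-\sup_{C'}\nu(C')=\nu(C)-\sum_{\zeta\in C,\ \zeta\neq\zeta_0}\nu(\zeta),$$
as claimed.

Invariance gives $\nu(F\zeta)\geq\nu(\zeta)$. So a point of positive mass has a finite forward orbit, and hence satisfies $\rho(\zeta)<q$. The functions $\frac1j\log\gamma_j$ are uniformly bounded. By Fatou's lemma, the upper limit of the integrals in \eqref{integral} is at most $\sum\nu(\zeta)\log\rho(\zeta)<\log q$. This is a contradiction.
\end{proof}

\subsection{Averaging along an orbit}

\begin{proposition}\label{exist}
Some iterate of $F$ has an integer rate and a divisorial eigenvaluation.
\end{proposition}

\begin{proof}
By (V3), $A(F^k_*\ord_\fm)\geq\ord(F^k)$. So $\rho\geq q$ at the closed point. Choose a periodic point $\xi$ of minimal codimension $r$ with $\rho(\xi)\geq q$. Since $q>1$, we have $r\geq1$. After passing to an iterate, we may assume that $F(\xi)=\xi$ and $q\in\ZZ$. We use the notation of Section \ref{weights}, and put $\rho=\rho(\xi)$.

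Let $v_k=F^k_*\ord$ and $A_k=A(v_k)=r+\ord(J_k)$. By (V3), $\gamma_k(\xi)\leq A_k\leq r\gamma_k(\xi)$. The sequence $\gamma_k(\xi)$ is submultiplicative, so $A_k\geq\rho^k$ and $A_k^{1/k}\to\rho$. Hence $N(y)=\sum_{k\geq0}y^{-k}A_k$ converges for $y>\rho$, and it tends to infinity as $y\downarrow\rho$. Put
$$\chi_y=\frac1{N(y)}\sum_{k\geq0}y^{-k}v_k,\qquad c_y=\frac1{N(y)}\sum_{k\geq0}y^{-k}v_k(\fn).$$
The function $\chi_y$ is a countable convex combination of the valuations $v_k/A_k$. So it satisfies \eqref{adm}, and $c_y\cdot\ord\leq\chi_y\leq\ord$. Since $v_k(J)=A_{k+1}-A_k$, we have
$$\chi_y(F^*f)=y\Big(\chi_y(f)-\frac{\ord(f)}{N(y)}\Big),\qquad\chi_y(J)=y\Big(1-\frac{r}{N(y)}\Big)-1 .$$
Let $\chi$ and $c$ be the limits of $\chi_y$ and $c_y$ along an ultrafilter converging to $\rho$ from above. Then $\chi$ is additive on products, satisfies \eqref{adm}, and
$$c\cdot\ord\leq\chi\leq\ord,\qquad\chi\circ F^*=\rho\chi,\qquad\chi(J)=\rho-1 .$$

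We show that $c>0$. By the choice of $\xi$ and Lemma \ref{uniform}, there is $l$ with $\Gamma:=\max_U\gamma_l<q^l$. Take a log resolution of $J_l\cdot\fn$ over $\Spec S$. A component $G_i$ of its SNC divisor either lies over $\xi$, or satisfies $\ord_{G_i}(J_l)\leq(\Gamma-1)A(\ord_{G_i})$. By (V2), there is $C>0$ such that
$$u(J_l)\leq(\Gamma-1)A(u)+Cu(\fn)\qquad\text{for all }u\in\Val_\xi .$$
Average this over the $v_k$ and pass to the limit. We get
$$\rho^l-1=\chi(J_l)\leq\Gamma-1+Cc .$$
Since $\Gamma<\rho^l$, it follows that $c>0$.

Thus $\chi$ is an admissible weight, and $\rho=q$ by Lemma \ref{saturate}. We conclude by Corollary \ref{criterion} and Lemma \ref{cones}(3).
\end{proof}

\section{The extended Rees algebra of an eigenvaluation}\label{rees}

In this section and the next one, $q$ is an integer. For a divisorial eigenvaluation $w=\ord_E$ we write
$$a=A(w),\qquad\fa_j=\{f\in R\mid w(f)\geq j\},\qquad\cR=\bigoplus_{j\in\ZZ}\fa_jt^j,\qquad s=t^{-1}.$$
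By (V4), $w(J)=(q-1)a$.

\subsection{Finite generation}

\subsubsection{Integral equations}
Let $f\in R$ be nonzero, and let $d=d(F)$. The characteristic polynomial of $f$ over $F^*R$ gives an equation
\begin{equation}\label{charpoly}
f^d+F^*(b_1)f^{d-1}+\cdots+F^*(b_d)=0,\qquad b_i\in R,\quad w(b_i)\geq i\,w(f)/q .
\end{equation}
The inequalities hold because, by Corollary \ref{total}, all conjugates of $f$ have the value $w(f)$.

The next lemma is a valuative form of the principle that totally invariant divisors are log canonical; compare \cite{BH}.

\begin{lemma}\label{self}
Let $\beta>0$.
\begin{enumerate}
\item If $F_*u'\geq q\beta w$, then $u'\geq\beta w$.
\item If $u\geq\beta w$, then $A(u)\geq\beta a$. In particular, $\lct(\fa_\bullet)=a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In \eqref{charpoly} we have $u'(F^*b_i)\geq i\beta w(f)$. Hence $u'(f)\geq\beta w(f)$.

(2) Put $c=\inf\{A(u)\mid u\geq w\}$, so that $0\leq c\leq a$. Given $u\geq w$, choose $u'$ with $F_*u'=qu$. By (1), $u'\geq w$, and therefore
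$$qA(u)=A(u')+u'(J)\geq c+(q-1)a .$$
Thus $qc\geq c+(q-1)a$, and $c=a$. The last assertion follows because $u\geq u(\fa_\bullet)\,w$ for every $u$, and $w(\fa_\bullet)=1$.
\end{proof}

\subsubsection{The Rees algebra as an adjoint ring}
The following deduction is standard for varieties; compare \cite{Blum}.

\begin{lemma}\label{fg}
The $R$-algebra $\cR$ is finitely generated.
\end{lemma}

\begin{proof}
By Lemma \ref{self}, there are $j$ and a rational number $0<c<\lct(\fa_j)$ with $cj>a-1$. Take a projective log resolution $Y\to X$ of $\fa_j$ on which $E$ is a divisor, and write $\fa_j\cO_Y=\cO_Y(-H)$. All coefficients of $cH-K_{Y/X}$ are less than $1$, and the coefficient $b$ of $E$ is positive. Write
$$cH-K_{Y/X}=bE+\Delta-N,$$
where $\Delta$ and $N$ are effective, have no common component, and do not contain $E$. The divisor $N$ is exceptional.

Since $X$ is regular, there is an effective exceptional divisor $\Theta$ with $-\Theta$ ample. For small rational $\varepsilon>0$, the pair $(Y,\Delta+\varepsilon\Theta)$ is klt and $L=-cH-\varepsilon\Theta$ is ample. Moreover,
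$$K_Y+(\Delta+\varepsilon\Theta)+L\sim_\QQ N-bE .$$
For divisible $l$ we have $H^0(Y,l(N-bE))=\fa_{lb}$. By Theorem \ref{adjoint}, a Veronese subalgebra $\bigoplus_{i\geq0}\fa_{ip}$ is finitely generated. For $0<e<p$, the module $\bigoplus_{i\geq0}\fa_{ip+e}$ is an ideal in it. Hence $\bigoplus_{j\geq0}\fa_jt^j$ is finitely generated, and so is $\cR$.
\end{proof}

\subsection{Rigid eigenvaluations}

\subsubsection{The complex of an eigenvaluation}
Put
$$\Sigma(w)=\{u\mid u\geq w/a,\ A(u)\leq1\},$$
with no condition on the center of $u$. This set does not depend on $F$.

\begin{definition}
A divisorial eigenvaluation $w$ is \emph{rigid} if $\Sigma(w)=\{w/a\}$.
\end{definition}

\begin{lemma}\label{complex}
The set $\Sigma(w)$ is a finite union of rational polytopes in some $\QM(Y,G)$. If $u\in\Sigma(w)$ and $F_*u'=qu$, then $u'\in\Sigma(w)$.
\end{lemma}

\begin{proof}
By Lemma \ref{fg}, there is $p$ with $\fa_{ip}=\fa_p^i$ for all $i\geq1$. So $u\geq\beta w$ if and only if $u(\fa_p)\geq\beta p$. By Lemma \ref{self}(2), $A(u)\geq(a/p)\,u(\fa_p)$ for every valuation $u$. Let $(Y,G)$ be a log resolution of $\fa_p$. For $u\in\Sigma(w)$ we get
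$$1\geq A(u)\geq\sum_iA(\ord_{G_i})\,u(G_i)\geq\frac ap\,u(\fa_p)\geq1 .$$
By (V2), $\Sigma(w)$ is the subset of $\QM(Y,G)$ defined by $A(u)=(a/p)\,u(\fa_p)=1$.

For the second assertion, Lemma \ref{self}(1) gives $u'\geq w/a$. Hence $A(u')=qA(u)-u'(J)\leq q-(q-1)=1$.
\end{proof}

\begin{proposition}\label{rigid}
Suppose that $F$ has a divisorial eigenvaluation $w_0$. Then some iterate of $F$ has a rigid eigenvaluation. If $w_0$ is centered at the closed point, then $F$ itself has a rigid eigenvaluation centered at the closed point.
\end{proposition}

\begin{proof}
The centers of the elements of $\Sigma(w_0)$ form a finite set $Z$. By Lemma \ref{complex}, $Z\subset F(Z)$, so $F$ permutes $Z$. We pass to an iterate which fixes $Z$ pointwise. If $w_0$ is centered at the closed point, then $Z$ consists of that point, and no iterate is needed.

By Lemmas \ref{complex} and \ref{cones}, the eigenvaluations in $\Sigma(w_0)$ form a nonempty finite union $\mathcal E$ of rational polytopes. With $g_i$ as in Lemma \ref{cones}(1), the function $h(u)=\sum u(g_i)$ attains its maximum on $\mathcal E$ at a rational point. This point is $w/a$ for a divisorial eigenvaluation $w$. Note that $\Sigma(w)\subset\Sigma(w_0)$.

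Let $u\in\Sigma(w)$, and let $\xi\in Z$ be its center. By Lemma \ref{complex}, the preimages under $q^{-1}F_*$ of the elements of $\Sigma_\xi(w/a)$ lie in $\Sigma(w)$. Their centers lie in $Z$ and map to $\xi$, so they equal $\xi$. By Proposition \ref{fixed}, some eigenvaluation $v$ is a maximal element of $\Sigma_\xi(w/a)$.

We have $v\in\mathcal E$ and $v\geq w/a$. The maximality of $h(w/a)$ gives $v(g_i)=w(g_i)/a$ for all $i$, and so $v=w/a$. Now $u\geq v$, and $v$ is maximal in $\Sigma_\xi(w/a)$. Thus $u=w/a$, and $w$ is rigid.
\end{proof}

\subsection{The space $B$ and its endomorphism}

\subsubsection{The exceptional divisor}
Put $B=\Spec\cR$ and $D=V(s)=\Spec\gr_wR$; compare \cite[Section 1.2]{Wl}. The scheme $B$ is normal, and $D$ is a prime Cartier divisor. The morphism $B\to X\times\Aff^1=\Spec R[s]$ is an isomorphism over $s\neq0$.

Let $Y$ be a regular model containing $E$. The valuation $\ord_D(\sum f_js^j)=\min_j(w(f_j)+j)$ is monomial on $Y\times\Aff^1$, with weights $(1,1)$ along $E\times\Aff^1$ and $Y\times0$. So its log discrepancy over $X\times\Aff^1$ is $a+1$, and
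\begin{equation}\label{canonical}
K_{B/X\times\Aff^1}=aD .
\end{equation}

\begin{lemma}\label{plt}
If $w$ is rigid, then $(B,D)$ is plt.
\end{lemma}

\begin{proof}
Let $\tilde u$ be a divisorial valuation over $B$, and put $\beta=\tilde u(s)$. If $\beta=0$, the center of $\tilde u$ lies in the regular scheme $B\smallsetminus D$, and its log discrepancy is positive.

Let $\beta>0$, and put $u=\tilde u|_K$. Since $\tilde u\geq0$ on $\cR$, we have $u\geq\beta w$. The residue field of $\tilde u$ has transcendence degree at most one over that of $u$, so $u$ is divisorial. Choose a regular model $Y$ on which $u$ is a multiple of $\ord_G$. Let $A'\geq0$ be the log discrepancy of $\tilde u$ for the pair $(Y\times\Aff^1,\,G\times\Aff^1+Y\times0)$. By \eqref{canonical},
$$A_{(B,D)}(\tilde u)=\big(A'+A(u)+\beta\big)-(a+1)\beta=A'+\big(A(u)-\beta a\big).$$
The second summand is nonnegative by Lemma \ref{self}. If the sum vanishes, then $u/(\beta a)\in\Sigma(w)$, so $u=\beta w$ and $G=E$. Moreover $A'=0$, so $\tilde u$ is monomial with weights $(\beta,\beta)$. Thus $\tilde u=\beta\ord_D$.
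\end{proof}

\subsubsection{The lifted endomorphism}
Define $\Phi\colon B\to B$ by $\Phi^*(ft^j)=F^*(f)\,t^{qj}$, and put
$$\tilde J=Jt^{(q-1)a}\in\cR\smallsetminus s\cR .$$
For the iterate $F^k$, these become $\Phi^k$ and $\tilde J_k=\prod_{i<k}\Phi^{i*}\tilde J$.

\begin{lemma}\label{finite}
The morphism $\Phi$ is finite, and $\Phi^*s=s^q$. It is \'etale outside $D\cup V(\tilde J)$, and its ramification divisor is $\divv(\tilde J)+(q-1)D$.
\end{lemma}

\begin{proof}
For $f\in\fa_j$, apply \eqref{charpoly} to $f^q$. The coefficients satisfy $b_i\in\fa_{ij}$, so $(ft^j)^q$ is integral over $\Phi^*\cR$. By Lemma \ref{fg}, $\Phi$ is finite. Outside $D$ it is the product of $F$ and $s\mapsto s^q$. Along $D$ its ramification index is $q$.
\end{proof}

\section{Lifting the Euler vector field}\label{euler}

In this section $w$ is a rigid eigenvaluation. All derivations are $\Bbbk$-linear. Let $\theta=-s\,\partial/\partial s$ be the derivation of $\cR$ which acts on $\fa_jt^j$ as multiplication by $j$.

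\subsection{The obstruction ideal}

\begin{definition}
The \emph{obstruction ideal} $\fc\subset\cR$ consists of the elements $c$ for which there is a derivation $\partial$ of $\cR$ with
$$\partial s=0,\qquad\partial g\equiv c\cdot\theta g\pmod{s\cR}\quad\text{for all }g\in\cR .$$
\end{definition}

This ideal contains $s$, and it does not depend on $F$. Our aim is to show that $\fc=\cR$.

\subsubsection{The Jacobian ideal}
For $g_0,\ldots,g_n\in\cR\subset R[s,s^{-1}]$, put
$$\Jac^+(g_0,\ldots,g_n)=s^a\det\frac{\partial(g_0,\ldots,g_n)}{\partial(s,x_1,\ldots,x_n)},$$
and let $\Jac(g_1,\ldots,g_n)=\Jac^+(s,g_1,\ldots,g_n)$.

By \eqref{canonical}, the form $s^{-a}ds\wedge dx_1\wedge\cdots\wedge dx_n$ generates the top differential forms at the generic point of $D$. So $\Jac^+$ has no pole along $D$, and by normality it takes values in $\cR$. Let $\fj\subset\cR$ be the ideal generated by the values of $\Jac$. Since $s$ is a uniformizer along $D$, the form $ds$ is part of a basis of the differentials there. Hence $\fj\not\subset s\cR$. We also have
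\begin{equation}\label{chain}
\begin{gathered}
s^a=\Jac(x_1,\ldots,x_n)\in\fj,\\
\Jac(\Phi^*g_1,\ldots,\Phi^*g_n)=\tilde J\cdot\Phi^*\Jac(g_1,\ldots,g_n).
\end{gathered}
\end{equation}

\begin{lemma}\label{jc}
We have $\fj\subset\fc$.
\end{lemma}

\begin{proof}
Expanding the determinant along the derivatives with respect to $s$ gives
$$s\Jac^+(g,g_1,\ldots,g_n)=-\Jac(g_1,\ldots,g_n)\,\theta g+\sum_{i=1}^n\theta(g_i)\Jac(g_1,\ldots,g,\ldots,g_n),$$
where $g$ replaces $g_i$ in the $i$-th term. As a function of $g$, the last sum is a derivation of $\cR$ which kills $s$. Thus $\Jac(g_1,\ldots,g_n)\in\fc$.
\end{proof}

\subsubsection{Compatibility with the trace}
Let $\Tr$ be the trace of the field extension defined by $\Phi$. Define $\tau$ by
$$\Phi^*(\tau(g))=\frac1{\deg\Phi}\Tr(g/\tilde J).$$
By Lemma \ref{finite}, $\tilde J^{-1}\cR$ lies in the inverse different, so $\tau(\cR)\subset\cR$. The divisor $D$ is its own preimage, and $\tilde J$ does not vanish along it, so $\tau(s\cR)\subset s\cR$. Moreover,
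$$\tau(\Phi^*(g)\,g')=g\,\tau(g'),\qquad\tau(\tilde J)=1 .$$
We write $\tau_k$ for the corresponding map defined by $F^k$.

\begin{lemma}\label{compatible}
We have $\tau_k(\fc)\subset\fc$ for all $k$.
\end{lemma}

\begin{proof}
It suffices to treat $k=1$. Let $c\in\fc$, with a derivation $\partial$ as in the definition. Then $\partial'=\tau\circ\partial\circ\Phi^*$ is a derivation of $\cR$, and $\partial's=\tau(\partial s^q)=0$. Since $\theta\Phi^*=q\,\Phi^*\theta$, we get
\[\partial'g\equiv\tau\big(qc\,\Phi^*(\theta g)\big)=q\,\tau(c)\,\theta g\pmod{s\cR}.\qedhere\]
\end{proof}

\begin{lemma}\label{prime}
Suppose that $\fc\neq\cR$. After replacing $F$ by an iterate, there is a prime ideal $\fp\supset\fc$ with $\Phi(\fp)=\fp$ and $\tilde J\notin\fp$.
\end{lemma}

\begin{proof}
If $\Phi^*g\in\fc$, then $g=\tau(\tilde J\,\Phi^*g)\in\fc$. Hence $V(\fc)\subset\Phi(V(\fc))$. The morphism $\Phi$ preserves codimension. So it permutes the finitely many minimal primes of $\fc$ of least height. After passing to an iterate, it fixes such a prime $\fp$.

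Suppose that $\tilde J\in\fp$. Then $\tilde J_k\in\fp^k$. Since $\fp$ is minimal over $\fc$, there are $k$ and $g\notin\fp$ with $g\tilde J_k\in\fc$. By Lemma \ref{compatible}, $\tau_k(g^i\tilde J_k)\in\fp$ for all $i\geq1$. This says that the traces of all the $g^i$ over $\Phi^{k*}\cR$ lie in $\Phi^{k*}\fp$. By Newton's identities, so do the nonleading coefficients of the characteristic polynomial of $g$. As $\Phi^{k*}\fp\subset\fp$, we get $g\in\fp$, which is a contradiction.
\end{proof}

\subsection{Crepant endomorphisms of plt germs}

\begin{lemma}\label{crepant}
Let $(O,\fm_O)$ be a complete normal local domain containing $\QQ$, of dimension at least two. Let $s\in\fm_O$ define a reduced divisor $D$ such that $(\Spec O,D)$ is plt. Let $\varphi\colon O\to O$ be a finite local endomorphism which is \'etale outside $D$, is bijective on the residue field, and satisfies $\varphi(s)=s^q$. Assume that it fixes each minimal prime of $sO$. Then
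$$O=\bigoplus_{i=0}^{q-1}\varphi(O)\,s^i .$$
\end{lemma}

\begin{proof}
Put $I_N=\bigcup_k\varphi^{-k}(\fm_O^N)$ and $I=\bigcap_NI_N$. Thus $I$ is the ideal of the elements $g$ with $\varphi^k(g)\to0$. The map $\varphi$ is injective on the Artinian ring $O/I_N$. Since it is bijective on the residue field, a comparison of lengths shows that it is bijective on $O/I_N$. By Chevalley's theorem, $O/I=\varprojlim O/I_N$. So $\varphi$ is bijective on $O/I$.

Suppose that $I$ lies in no minimal prime of $sO$. Choose $g\in I$ outside all of them. Since the pair is plt, $(\Spec O,D+\varepsilon\divv g)$ is log canonical for some $\varepsilon>0$. By the Hurwitz formula, $\varphi$ pulls back $K_{\Spec O}+D$ to itself. Hence the pairs $(\Spec O,D+\varepsilon\divv\varphi^k(g))$ are log canonical for all $k$; see \cite[2.41--2.43]{Kollar}. For a fixed divisor $G$ over the closed point, this bounds $\ord_G\varphi^k(g)$ independently of $k$. That contradicts $\varphi^k(g)\to0$.

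So $I\subset\fq$ for a minimal prime $\fq$ of $sO$, and $\varphi$ is surjective on $O/\fq$. The prime $\fq$ is its own only preimage. Its residue degree is $1$, and its ramification index is $q$. Thus $\varphi$ has degree $q$.

The subring $\varphi(O)[s]$ is isomorphic to $O[z]/(z^q-s)$, which is a normal domain because $D$ is reduced. It has the same fraction field as $O$, and $O$ is integral over it. So it equals $O$.
\end{proof}

\subsection{Rigid eigenvaluations are monomial}

\subsubsection{Vanishing of the obstruction}

\begin{proposition}\label{unit}
We have $\fc=\cR$.
\end{proposition}

\begin{proof}
Suppose not, and let $\fp$ be as in Lemma \ref{prime}. It contains $s$ and $\fj$, so it has height at least two. Let $O$ be the completion of a strict henselization of $\cR_\fp$. The homomorphism $\cR_\fp\to O$ is regular, so it preserves normality, reducedness and log resolutions. By Lemma \ref{plt}, $(\Spec O,\divv s)$ is plt.

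The map $\Phi^*$ is finite on the residue field of $\fp$, so it extends to an automorphism of the algebraic closure of that field. This determines a local endomorphism $\varphi$ of $O$ extending $\Phi^*$. The corresponding morphism is a connected component of the base change of $\Phi$ along $\Spec O\to B$. It is therefore finite, and it is \'etale outside $V(s)$ because $\tilde J\notin\fp$. It permutes the minimal primes of $sO$, and after a further iteration it fixes them. Lemma \ref{crepant} gives
\begin{equation}\label{free}
O=\bigoplus_{i=0}^{q-1}\varphi(O)\,s^i .
\end{equation}

By \eqref{free} and faithful flatness, the ideal $\fp\cR_\fp$ is generated by $\Phi^*\fp$ and $s$. So $\cR$ is unramified at $\fp$ over its subring $(\Phi^*\cR)[s]$. Thus every differential $dg$, with $g\in\cR$, is an $\cR_\fp$-linear combination of $ds$ and of differentials $d(\Phi^*g')$. Now $\Jac$ is a derivation in each argument, and it kills $s$. Hence \eqref{chain} gives $\fj\cR_\fp=\Phi^*(\fj)\cR_\fp$, and so
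$$\fj O=\bigoplus_{i=0}^{q-1}\varphi(\fj O)\,s^i .$$
Consequently, $s^N\in\fj O$ implies $s^{\lfloor N/q\rfloor}\in\fj O$. Starting from $s^a\in\fj$, we obtain $1\in\fj O$. This contradicts $\fj\subset\fp$.
\end{proof}

\subsubsection{Coordinates}

\begin{theorem}\label{monomial}
A rigid eigenvaluation $w$ is monomial, with nonnegative integer weights, in some coordinates of $R$.
\end{theorem}

\begin{proof}
By Proposition \ref{unit}, there is a derivation $\partial$ of $\cR$ with $\partial s=0$ and $\partial\equiv\theta$ modulo $s$. For $f\in R$, let $\partial_0f$ be the component of degree zero of $\partial f$. Then $\partial_0$ is a derivation of $R$. For $f\in\fa_j$, the component of degree $j$ of $\partial(ft^j)=t^j\partial f$ is $t^j\partial_0f$. Hence
\begin{equation}\label{eigen}
\partial_0f-jf\in\fa_{j+1}\qquad\text{for all }j\geq0\text{ and }f\in\fa_j .
\end{equation}

In particular $\partial_0R\subset\fa_1\subset\fm$, so $\partial_0$ preserves the powers of $\fm$. By \eqref{eigen}, the operator $\prod_{0\leq i<j}(\partial_0-i)$ kills $R/\fa_j$. By (V3), $\fa_{aN}\subset\fm^N$. So $\partial_0$ is diagonalizable on each $R/\fm^N$, with nonnegative integer eigenvalues. Lifting an eigenbasis of $\fm/\fm^2$ step by step, we find coordinates with $\partial_0x_i=w_ix_i$ and $w_i\in\ZZ_{\geq0}$.

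By \eqref{eigen}, a nonzero eigenvector with eigenvalue $j$ has the value $j$ under $w$. Let $f\neq0$, and let $f_j$ be its weighted homogeneous part of least weight $j$. Then $w(f_j)=j$. The difference $f-f_j$ lies in the ideal generated by the monomials of weight greater than $j$, which is contained in $\fa_{j+1}$. Thus $w(f)=j$.
\end{proof}

\section{The normal form of balanced germs}\label{normal}

\subsection{Semi-quasihomogeneity}

\subsubsection{Germs of integer rate}

\begin{theorem}\label{main}
Let $F$ be a finite germ with $d(F)=c_\infty(F)^n=q^n$, where $q>1$ is an integer. Then there are coordinates and a monomial valuation $v$, with positive integer weights, such that $F_*v=qv$. In these coordinates $F$ is semi-quasihomogeneous of degree $q$.

The new coordinates can be chosen to be polynomials in the original ones. In particular, the statement holds for holomorphic germs.
\end{theorem}

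\begin{proof}
We use induction on $n$.

\emph{Step 1. Some iterate has an eigenvaluation centered at the closed point.} In this step we replace $F$ freely by its iterates. By Propositions \ref{exist} and \ref{rigid} and Theorem \ref{monomial}, there is a monomial eigenvaluation $w$. We may assume that its weights are $w_1,\ldots,w_r>0$ and $w_{r+1}=\cdots=w_n=0$, with $r\geq1$. If $r=n$, which is automatic for $n=1$, there is nothing more to prove.

Otherwise $W=V(x_1,\ldots,x_r)$ is a smooth invariant germ of dimension $n-r$. By Corollary \ref{total}, $d(F|_W)=q^{n-r}$. Since $c_\infty(F|_W)\geq q$, the germ $F|_W$ is balanced of rate $q$. By induction, it has an eigenvaluation $v'$ which is monomial, with positive integer weights, in some coordinates $y_1,\ldots,y_{n-r}$ of $\Bbbk[[x_{r+1},\ldots,x_n]]$.

Choose an integer $M\geq q\max_jv'(y_j)$. Let $u$ be the monomial valuation with
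$$u(x_i)=Mw_i\quad(i\leq r),\qquad u(y_j)=v'(y_j).$$
Since $u\geq Mw$, we have $u(F^*x_i)\geq qu(x_i)$ for $i\leq r$. The function $F^*y_j$ is the sum of $(F|_W)^*y_j$ and an element of $(x_1,\ldots,x_r)$. The first summand has the value $qu(y_j)$, and the second has a value at least $M$. So $u(F^*y_j)\geq qu(y_j)$. Since $u$ is monomial, it follows that $q^{-1}F_*u\geq u$. By \eqref{monotone} and Lemma \ref{gap}, equality holds.

\emph{Step 2. Removing the iterate.} We return to the original germ. By Step 1, $F^p_*u=q^pu$ for some $p$ and some $u$ centered at the closed point. Put $u_j=q^{-j}F^j_*u$, and
$$\chi=\frac{u_0+\cdots+u_{p-1}}{A(u_0)+\cdots+A(u_{p-1})}.$$
This is an admissible weight at the closed point. We have $u_p=u_0$ and $u_j(J)=qA(u_{j+1})-A(u_j)$. So $\chi\circ F^*=q\chi$ and $\chi(J)=q-1$.

By Corollary \ref{criterion}, Lemma \ref{cones}(3) and Proposition \ref{rigid}, the germ $F$ has a rigid eigenvaluation $v$ centered at the closed point. By Theorem \ref{monomial}, $v$ is monomial in some coordinates $x_i$, and its weights are positive.

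\emph{Step 3. The initial forms.} The initial form $P_i$ of $F^*x_i$ has weighted degree $qv(x_i)$. The map $(P_1,\ldots,P_n)$ is the restriction of $\Phi$ to $D=\Spec\gr_vR=\Aff^n$. It is finite by Lemma \ref{finite}. So the $P_i$ have no common zero except the origin.

Finally, $v$ remains monomial when the coordinates are changed by elements of a high power of $\fm$. So we may truncate them to polynomials.
\end{proof}

\subsubsection{Arbitrary rates}

\begin{theorem}\label{equivalence}
For a finite germ $F$ of degree $d>1$, the following conditions are equivalent.
\begin{enumerate}
\item $c_\infty(F)^n=d$.
\item $F^n$ is semi-quasihomogeneous in suitable coordinates.
\item Some iterate of $F$ is semi-quasihomogeneous in suitable coordinates.
\item There is $c>0$ such that $\ord(F^k)\geq c\,d^{k/n}$ for all $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, then $F^n$ is balanced of rate $d$, and Theorem \ref{main} gives (2). Clearly (2) implies (3).

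Let $F^p$ be semi-quasihomogeneous of degree $e$, with weights $w_i$. The weighted B\'ezout formula gives $d^p=e^n$. Also $\ord(F^{pk})\geq e^k\min_iw_i/\max_iw_i$. Since $\ord(F^k)$ is nondecreasing in $k$, we get (4). Finally, (4) implies (1) because $\ord(F^k)^n\leq d^k$.
\end{proof}

\begin{corollary}
Let $F$ be balanced. There is $N$ such that every germ with the same $N$-jet as $F$ is balanced of the same rate.
\end{corollary}

\begin{proof}
For large $N$, the $n$-th iterates of the two germs have the same initial forms $P_i$ in the coordinates of Theorem \ref{equivalence}(2).
\end{proof}

\subsection{Equivariant weighted blow-ups}

\subsubsection{Totally invariant points of polarized endomorphisms}
An endomorphism $f$ of a projective variety is \emph{$q$-polarized} if $f^*H\sim qH$ for an ample divisor $H$ and an integer $q>1$.

\begin{corollary}\label{extraction}
Let $f$ be a $q$-polarized endomorphism of a smooth projective variety $M$ of dimension $n\geq2$ over $\Bbbk$. Let $p\in M$ satisfy $f^{-1}(p)=\{p\}$, and let $F$ be the germ of $f$ at $p$. The following conditions are equivalent.
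\begin{enumerate}
\item $c_\infty(F)=q$.
\item There is a weighted blow-up $\pi\colon M'\to M$ at $p$, with exceptional divisor $E$, such that $f$ lifts to a $q$-polarized endomorphism $f'$ of $M'$ with $f'^*E=qE$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $d(F)=\deg f=q^n$. Assume (1), and let $v$ be as in Theorem \ref{main}. After truncating the coordinates, $v$ is monomial in local parameters of $\cO_{M,p}$. Its valuation ideals $\cI_j\subset\cO_M$ define the weighted blow-up $M'=\Proj_M\bigoplus_{j\geq0}\cI_j$.

The homomorphism $\bigoplus\cI_j\to\bigoplus f_*\cI_{qj}$ is finite. Away from $p$ this is clear, and at $p$ it follows from Lemma \ref{finite} after completion. So it defines a finite endomorphism $f'$ of $M'$. The equality $F_*v=qv$ gives $f'^*E=qE$. For small rational $\varepsilon>0$, a multiple of $\pi^*H-\varepsilon E$ polarizes $f'$.

Conversely, (2) gives $F_*\ord_E=q\ord_E$. Since $\ord_E$ is comparable with the order at $p$, we get $c_\infty(F)=q$.
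\end{proof}

\subsubsection{Examples}

\begin{example}
The germ $F=(x^3+y^2,\,y^3)$ has degree $9$ and order $2$. It is semi-quasihomogeneous of degree $3$ for the weights $(2,3)$, so $c_\infty(F)=3$. Since $\ord(F)<3$, the weights in Theorem \ref{main} cannot be taken equal.
\end{example}

\begin{example}
For $F=(y^2,\,x^3)$ we have $F^2=(x^6,\,y^6)$. So $F$ is balanced of rate $\sqrt6$. This number is irrational, so $F$ has no divisorial eigenvaluation. Thus the iterate in Theorem \ref{equivalence} is needed.
\end{example}

\begin{example}
The following map is of a type considered by Forn\ae ss and Sibony \cite{FS}. For $q\geq2$, the map $(x,y)\mapsto(x+y^q,\,x^q)$ extends to a $q$-polarized endomorphism of $\PP^2$. The origin is totally invariant, but the differential there has the eigenvalue $1$, so $c_\infty=1$. Thus condition (1) of Corollary \ref{extraction} does not follow from total invariance.
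\end{example}

\end{document}
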